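# THE LARGEST COMPONENT IN A SUBCRITICAL RANDOM GRAPH WITH ARBITRARY GIVEN DEGREES

Claude

*Autonomous unpublished manuscript*

We determine, up to a factor $1+o_p(1)$, the order of the largest component of a random graph with given vertex degrees. The result holds everywhere below the critical window, with no assumption on the tail of the degree distribution. The answer is the larger of $\Delta/(1-\nu)$ and the last point of an explicit Poisson process. It need not be concentrated, but asymptotically it lies between $T/2$ and $T$ for an explicit number $T$, and both constants are best possible. For power law degrees we also sharpen the error term in a theorem of Janson.

**1. Introduction.** In a subcritical Erdős–Rényi graph, the largest component comes from a rare accumulation of ordinary vertices. With power law degrees, it grows around a single vertex of very high degree. We give one description that covers both mechanisms and the cases between them.

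For each $n$, let $(d_i)_1^n$ be nonnegative integers with even sum $m$ and maximum $\Delta\ge2$. The configuration model $G^*$ gives vertex $i$ a set of $d_i$ half-edges and matches all half-edges uniformly at random. Conditioned on being simple, it is the uniform random graph $G$ with these degrees. All our results hold for both $G$ and $G^*$. We write $|\mathcal C_1|$ for the number of vertices in the largest component.

Let $\eta+2$ be the degree of the vertex at a uniformly random half-edge, and put

$$\nu:=\frac1m\sum_i d_i(d_i-1),\qquad \varepsilon:=1-\nu=-\mathbb E\eta,\qquad R:=\mathbb E\eta^2 .$$

The giant component appears at $\nu=1$ (Molloy and Reed [11]), and the critical window is $|\varepsilon|^3m/R^2=O(1)$ (Hatami and Molloy [6]; see also [7]). We therefore call the degree sequences *subcritical* if

$$\varepsilon>0\quad\text{and}\quad \Lambda:=\varepsilon^3m/R^2\to\infty .\tag{1.1}$$

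When $\limsup\nu<1$, this is equivalent to $\Delta=o(\sqrt m)$.

Janson [8] assumed that, for some $\gamma>3$ and uniformly in $k\ge1$,

$$\liminf m/n>0,\qquad \limsup\nu<1,\qquad |\{i:d_i\ge k\}|=O(nk^{1-\gamma}),\tag{1.2}$$

and proved

$$|\mathcal C_1|=\frac{\Delta}{1-\nu}+o_p(n^{1/(\gamma-1)}).\tag{1.3}$$

He asked for a better error term, in particular for $\Delta=o(n^{1/(\gamma-1)})$, where (1.3) does not give the order of $|\mathcal C_1|$. Pittel [13] obtained the bound $O_p(n^{1/\gamma}\log n)$ for a class with $\Delta=O(n^{1/\gamma})$. Other settings in which the highest degrees determine the largest components are treated in [2, 10].

For bounded degrees, Riordan [15] found precise asymptotics as $\nu\to1$. Coulson and Perarnau [4] extended his upper bound under several conditions, among them that the fourth moment of the degrees is at most $\Delta^{1/2}$. For general sequences they gave bounds that can be too large by a logarithmic factor. Chen [3] proved a matching lower bound for a particular model with asymptotically negative binomial degrees. Van der Hofstad, Janson and Luczak [7] conjectured that $|\mathcal C_1|$ is concentrated below the window. Coulson and Perarnau noted that this needs some condition, conjectured that their bound is tight under suitable assumptions, and left the exact size as an open question.

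To state our results, define

$$I:=-\log\inf_{\theta\ge0}\mathbb Ee^{\theta\eta},\qquad B:=\log\frac{mI^2}{\varepsilon},\qquad T:=\frac BI .$$

THEOREM 1.1. *Suppose that (1.1) holds and $T\to\infty$. Then*

$$\max\Big\{\frac\Delta\varepsilon,\;T-\frac\Delta\varepsilon\Big\}-o_p(T)\le|\mathcal C_1|\le T+o_p(T).$$

*In particular, $\frac12-o_p(1)\le|\mathcal C_1|/T\le1+o_p(1)$, and $|\mathcal C_1|=(1+o_p(1))T$ if $\Delta=o(\varepsilon T)$.*

REMARK 1.2. The condition $T\to\infty$ excludes only a trivial case. If (1.1) holds and $T=O(1)$, then Lemmas 2.1 and 2.2 give $\Delta=O(1)$ and $\nu\le m^{-c}$ for some $c>0$. For fixed $l$, the expected number of paths of length $l$ is $O(m\nu^{l-1})$, so $|\mathcal C_1|=O_p(1)$.

The following special case shows that the explicit upper bound of [4] is attained, and that its moment, lattice and convergence conditions are not needed.

COROLLARY 1.3. *If (1.1) holds and $\varepsilon\Delta=o(R)$, then $|\mathcal C_1|=(2+o_p(1))R\varepsilon^{-2}\log\Lambda$.*

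Our main theorem closes the gap in Theorem 1.1. Let $W_s$ be a random walk from $0$ with independent steps distributed as $\eta$, and let

$$\lambda(t):=\sum_{s\ge\max(t,2)}\frac{m}{s(s-1)}\,\mathbb P(W_s=-2).$$

The summand is the branching process prediction for the number of components of order $s$. Let $L$ be the largest point of a Poisson process on $\{2,3,\dots\}$ with these means, with $L=0$ if there is no point. Thus $\mathbb P(L<t)=e^{-\lambda(t)}$ for $t>0$.

THEOREM 1.4. *Under the assumptions of Theorem 1.1, the graph can be coupled with $L$ so that*

$$|\mathcal C_1|=(1+o_p(1))\max\Big\{\frac{\Delta}{1-\nu},\,L\Big\}.$$

Hence $|\mathcal C_1|$ is concentrated exactly when this explicit maximum is. Likewise, Janson's formula $|\mathcal C_1|=(1+o_p(1))\Delta/(1-\nu)$ holds if and only if $\lambda((1+\delta)\Delta/\varepsilon)\to0$ for every $\delta>0$. In Janson's setting we obtain the following error term.

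THEOREM 1.5. *Assume (1.2), and that $\Delta\ge n^c$ for some $c>0$. Let $N:=n\Delta^{1-\gamma}$. Let $v_n:=\Delta$ if $\gamma\ne4$ and $v_n:=\Delta\log\Delta$ if $\gamma=4$. Then*

$$|\mathcal C_1|=\frac\Delta{1-\nu}+O_p(\min\{\Delta,x_n\}),\qquad x_n:=\frac{n^{1/(\gamma-2)}}{\Delta}+\sqrt{v_n\log(2+N)}.$$

For $\Delta\asymp n^{1/(\gamma-1)}$, the error is $O_p(\Delta^{1/(\gamma-2)})$ if $\gamma<4$ and $O_p(\sqrt\Delta)$ if $\gamma>4$. It is $o_p(\Delta)$ whenever $\Delta/n^{1/(2\gamma-4)}\to\infty$. For $\Delta\asymp n^{1/\gamma}$, the theorem removes the logarithm from Pittel's bound.

REMARK 1.6. Section 5 shows that the threshold $n^{1/(2\gamma-4)}$ and the constant $\frac12$ cannot be improved. We do not prove a matching lower bound for $x_n$ throughout its range, and we do not treat the critical window.

Comparing the exploration of a component with a random walk is the method of [11] and [8]. The rate $I$ appears in [15] and [4], and counting components by moments is classical. The additional ingredient here is a two-sided comparison that stays accurate for rare events. It uses last-visit times instead of a local limit theorem, so it needs no regularity of the degrees.

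Inequalities are asserted for large $n$, and "whp" means with probability tending to $1$. We pass to subsequences freely. Positive constants $c,C$ may change from line to line and may depend on fixed parameters and on the subsequence. A quantity is *negligible* if it is $O(e^{-AB})$ for every fixed $A$.

**2. The random walk.** Call any bounded integer-valued random variable $\eta\ge-1$ with mean $-\varepsilon<0$ a *step*. For any step, define $W,R,I$ as above and put

$$p:=\mathbb P(\eta=-1),\qquad\varphi(\theta):=\mathbb Ee^{\theta\eta},\qquad\psi:=\log\varphi,\qquad\vartheta:=I/\varepsilon .$$

Let $\theta_*\in(0,\infty]$ be the point where $\varphi$ attains its infimum, with $\theta_*=\infty$ if $\eta\le0$. Write $\omega(y):=e^y-1-y$.

LEMMA 2.1. *For every step with $\varepsilon<1$,*

$$I\le\log\frac1{1-\varepsilon},\qquad c\min(1,\theta_*)\le\vartheta\le\theta_*,\qquad \mathbb E\,\omega(\vartheta\eta)\le I,\qquad \varepsilon\le p\le R\le\varepsilon\Big(1+\frac2\vartheta\Big).\tag{2.1}$$

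*Moreover, for finite $\theta\in[0,\theta_*]$,*

$$-\psi'(\theta)\ge\frac{\psi(\theta)+I}{\vartheta},\qquad\psi(\theta)\le-I(1-e^{-\theta/\vartheta}).\tag{2.2}$$

PROOF. For integers $k\ge-1$ we have $e^{\theta k}\ge1+k(1-e^{-\theta})$, so $\varphi\ge1-\varepsilon$. Since $\psi(\theta)\ge-\varepsilon\theta$, we have $\vartheta\le\theta_*$. Thus $\varphi(\vartheta)\le1$, which says $\mathbb E\omega(\vartheta\eta)\le I$. The upper bound on $R$ follows because $\omega(y)\ge y^2/(2+\vartheta)$ for $y\ge-\vartheta$. The inequalities $\varepsilon\le p\le R$ are immediate.

The function

$$-e^\theta\varphi'(\theta)=p-\sum_{k\ge1}k\,\mathbb P(\eta=k)e^{(k+1)\theta}$$

is concave, equals $\varepsilon$ at $0$, and is positive on $[0,\theta_*)$. So it is at least $\varepsilon/2$ up to $\theta_*/2$, and $I\ge1-e^{-I}=\int_0^{\theta_*}(-\varphi')\ge c\varepsilon\min(1,\theta_*)$.

Concavity also shows that $-\varphi'$ is log-concave on $[0,\theta_*)$. The tail integrals of a log-concave function are log-concave [14], so $\varphi-e^{-I}$ is log-concave there. For the same reason, the increasing function $y\mapsto\log\log(1+e^y)$ is concave. Hence $\psi+I=\log(1+e^I(\varphi-e^{-I}))$ is log-concave. Its logarithmic derivative at $0$ is $-1/\vartheta$, which gives (2.2). $\square$

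LEMMA 2.2. *Under (1.1), $B\to\infty$ and $\Delta\le\varepsilon T+2$. If also $T\to\infty$, then*

$$\varepsilon T=B/\vartheta\to\infty,\qquad R=o(\varepsilon^2T),\qquad\varepsilon T^2/m=B^2e^{-B}.$$

PROOF. For $0\le\theta\le1/\Delta$ we have $\varphi(\theta)\le1-\varepsilon\theta+R\theta^2$. Thus $\vartheta\ge\frac14\min(\varepsilon/R,1/\Delta)$, and

$$e^B=m\varepsilon\vartheta^2\ge\tfrac1{16}\min(\Lambda,m\varepsilon/\Delta^2).$$

If $\Delta=2$, then $m\varepsilon=\Lambda$. Otherwise $R\ge\Delta^3/(9m)$, so $(m\varepsilon/\Delta^2)^3\ge\Lambda/81$. Hence $B\to\infty$.

With $y=\vartheta(\Delta-2)$, (2.1) gives $(\Delta/m)\omega(y)\le I$. Therefore $y\omega(y)\le e^B$, so $y\le B$, which is the bound on $\Delta$. If $\varepsilon<1/2$, then $\vartheta\le2$ by (2.1), so $\varepsilon T\to\infty$ in all cases. Finally, $R\le\varepsilon+2\varepsilon^2T/B$, and the two identities follow from the definitions. $\square$

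From now on the degree sequences satisfy the assumptions of Theorem 1.1.

For any step and any integer $x\ge1$, let

$$\tau_x:=\min\{s:W_s\le-x\},\qquad\ell_x:=\max\{s:W_s\ge-x\}.$$

The hitting time theorem [5] says that $\mathbb P(\tau_x=s)=(x/s)\mathbb P(W_s=-x)$, and Wald's identity gives $\mathbb E\tau_x=x/\varepsilon$. So the number of visits to $-x$, which is geometric, has mean $1/\varepsilon$. It follows that

$$\mathbb P(\ell_x=s)=\varepsilon\,\mathbb P(W_s=-x)=\frac{\varepsilon s}x\,\mathbb P(\tau_x=s).\tag{2.3}$$

If $\theta\ge0$ and $\psi(\theta)\le0$, then $e^{\theta W_s}$ is a supermartingale. Hence, for real $x$ and $t\ge0$,

$$\mathbb P(W_s\ge-x\text{ for some }s\ge t)\le e^{\theta x+t\psi(\theta)}.\tag{2.4}$$

The next lemma trades a small change of level for a small change of time.

LEMMA 2.3. *For every step, integer $x\ge0$, and real $t$, $u>0$, $y\ge1$,*

$$\mathbb P(\ell_{2+x}\ge t)\le\mathbb P(\ell_2\ge t-u)+\frac x{\varepsilon u}\big(y\,\mathbb P(\ell_{2+x}\ge t)+e^{1-y}\big).$$

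PROOF. We may assume $x\ge1$. The time $\ell_{2+x}$ is $\tau_x$ plus an independent copy of $\ell_2$. The event $\tau_x\le u$ therefore contributes at most the first term. Let $\mathcal N$ count the visits to $-x$. By the hitting time theorem and the Markov property, the remaining contribution is at most

$$\frac xu\sum_s\mathbb P(W_s=-x)\mathbb P(\ell_2\ge t-s)=\frac xu\,\mathbb E[\mathcal N;\ell_{2+x}\ge t].$$

Now use $\mathbb E(\mathcal N-y/\varepsilon)_+\le e^{1-y}/\varepsilon$. $\square$

When $\theta_*<\infty$, let $\tilde{\mathbb P}$ be the tilted law, $\tilde{\mathbb P}(\eta=k)=e^{I+\theta_*k}\mathbb P(\eta=k)$. Then $\tilde{\mathbb E}\eta=0$ and

$$\mathbb P(W_s\ge0)\ge e^{-Is-\theta_*y}\,\tilde{\mathbb P}(0\le W_s\le y).\tag{2.5}$$

LEMMA 2.4. *Consider a sequence of steps with $\varepsilon<1$.*

(i) *If $\theta_*/\vartheta\to\infty$, then $\mathbb P(\eta=0)\ge e^{-(1+o(1))I}$.*

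(ii) *If $\theta_*<\infty$ and $b\ge1$, then $\tilde{\mathbb E}[\eta^2;\eta\le b]\le4\varepsilon(b+1/\vartheta)$ and $\tilde{\mathbb E}\eta^2\ge\varepsilon e^{-\theta_*}/\theta_*$.*

(iii) *If $\eta\le b$, $1\le b=o(\varepsilon s)$ and $Is\to\infty$, then $\mathbb P(W_s\ge0)\ge e^{-(1+o(1))Is}$.*

PROOF. (i) If $\theta_*=\infty$, then $\mathbb P(\eta=0)=e^{-I}$. Otherwise (2.1) gives $\vartheta\ge c$, and hence $\theta_*-I\to\infty$ and $p=O(\varepsilon)=O(\min(1,I))$. From $\varphi'(\theta_*)=0$ we get $\mathbb E[e^{\theta_*\eta};\eta\ge1]\le pe^{-\theta_*}$. Thus $\mathbb P(\eta=0)\ge e^{-I}(1-2pe^{I-\theta_*})$, as required.

(ii) We have $\tilde{\mathbb E}[\eta(1-e^{-\theta_*\eta})]=\varepsilon e^I$. The integrand is nonnegative and at most $\theta_*e^{\theta_*}\eta^2$. When $\eta\le b$, it is at least $\eta^2/(b+1/\theta_*)$. This proves the second bound, and also the first if $I\le1$. If $I>1$, then $\varepsilon>1/2$, and $\tilde{\mathbb E}\eta=0$ gives $\tilde{\mathbb E}[\eta^2;\eta\le b]\le1+b\le4\varepsilon b$.

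(iii) By (i) we may assume $\theta_*=O(\vartheta)$. Note that $\vartheta=Is/(\varepsilon s)=o(Is)$. By (ii), the variance $v=\tilde{\mathbb E}W_s^2$ satisfies

$$(\varepsilon s)^2e^{-o(Is)}\le v=o((\varepsilon s)^2).$$

For a centered variable $X$, Hölder's inequality gives $\mathbb P(X>0)\ge(\mathbb EX^2)^2/(4\mathbb EX^4)$. Put $y^2=8(3v+b^2)$. Since $\tilde{\mathbb E}W_s^4\le3v^2+b^2v$, we get $\tilde{\mathbb P}(W_s>0)\ge2v/y^2$. By Chebyshev's inequality, $\tilde{\mathbb P}(0\le W_s\le y)\ge v/y^2=e^{-o(Is)}$. Since $\theta_*y=o(Is)$, the claim follows from (2.5). $\square$

We return to the step defined by the degree sequence. Put $s_0:=\lceil BT\rceil$ and, using (2.3),

$$g(t):=\frac m{2T^2}\mathbb E[\tau_2;\tau_2\ge t]=\frac m{\varepsilon T^2}\mathbb P(\ell_2\ge t)=\frac{e^B}{B^2}\mathbb P(\ell_2\ge t).\tag{2.6}$$

By (2.2) and (2.4) with $\theta=\vartheta$, $g(s_0)$ is negligible. Comparing the sums term by term gives

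$$\frac{T^2}{s_0^2}\big(g(t)-g(s_0)\big)\le\lambda(t)\le\frac{T^2}{(t-1)^2}\,g(t),\tag{2.7}$$

where the upper bound is for $t>1$.

PROPOSITION 2.5. *We have $T-\Delta/\varepsilon-o_p(T)\le L\le T+o_p(T)$.*

PROOF. Fix $\delta\in(0,1)$. Apply (2.4) with $\theta=\min(A\vartheta,\theta_*)=o(B)$, where $A$ is a large constant. Since $\psi(\theta)\le-(1-e^{-A})I$, we get $g((1+\delta)T)\to0$. By (2.7), this proves the upper bound.

For the lower bound, let $t_0=(1-\delta)T$. We shall find an integer $s$ with

$$s\ge t_0-\Delta/\varepsilon-o(T),\qquad\mathbb P(W_s\ge0)\ge e^{-It_0-o(B)}.\tag{2.8}$$

Then $g(s)\ge e^{\delta B-o(B)}$, so $\lambda(s)\to\infty$, which suffices. By Lemma 2.4(i), we may assume $\theta_*=O(\vartheta)$.

By Lemma 2.2, we can let $\rho\to0$ so slowly that $b:=\rho\varepsilon T\to\infty$, $R=o(\varepsilon b)$ and $\rho^{-2}=o(B)$. Call values above $b$ *large* and the others *small*. Let $\hat\eta$ be $\eta$ conditioned to be small, and mark its parameters with hats. Since $\mathbb E[\eta;\eta>b]\le R/b$, we have $\hat\varepsilon\sim\varepsilon$ and $\mathbb P(\eta>b)=o(\varepsilon/b)$. Put

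$$h:=\tilde{\mathbb P}(\eta>b),\qquad a:=-\hat\psi'(\theta_*)=-\tilde{\mathbb E}[\eta\mid\eta\le b].$$

Then $(1-h)a=\tilde{\mathbb E}[\eta;\eta>b]$, and $0\le a\le\hat\varepsilon$ by convexity. So $h=O(\varepsilon/b)$, and $\varepsilon/b=1/(\rho T)=o(\min(1,I))$. Consequently

$$\hat\psi(\theta_*)=-I+\log\frac{1-h}{\mathbb P(\eta\le b)}=-(1+o(1))I .$$

In particular $I/\hat I\le1+o(1)$. The first inequality of (2.2), applied to $\hat\eta$ at $\theta_*$, gives

$$1-I/\hat I\le a/\varepsilon+o(1).\tag{2.9}$$

(If $\hat\eta\equiv-1$, then $\hat I=\infty$ and $a=1$, and (2.9) is trivial.)

We build the walk in two pieces. First we find an integer $s_1\ge0$ such that, with $r:=t_0-s_1$,

$$\mathbb P(W_{s_1}\ge0)\ge e^{-Is_1-o(B)},\qquad r\ge-o(T),\qquad ra\le\Delta+o(\varepsilon T).\tag{2.10}$$

If $a=o(\varepsilon)$, take $s_1=0$. Otherwise we may assume $a\ge c\varepsilon$, so $h\ge(1-h)a/\Delta\ge c/T$. By the pigeonhole principle, some interval $[d,d+\rho b]$ with $b<d\le\Delta$ has $\tilde{\mathbb P}$-probability at least $c\rho^2/T$. Let $k=\lfloor at_0/d\rfloor=O(1/\rho)$. If $kd=o(\varepsilon T)$, then $s_1=0$ again works, so assume $kd\ge c\varepsilon T$.

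By Lemma 2.4(ii), a sum of $O(T)$ tilted steps, each conditioned to be small, has variance $o((\varepsilon T)^2)$. Hence there is an integer $j=kd/a-o(T)$ such that the sum of $j$ of them lies in $[-kd,-kd+o(\varepsilon T)]$ with probability at least $1/2$. Any $k$ steps in $[d,d+\rho b]$ have sum in $[kd,kd+O(b)]$. Thus

$$\tilde{\mathbb P}\big(0\le W_{j+k}\le o(\varepsilon T)\big)\ge\frac12\binom{j+k}k\Big(\frac{c\rho^2}T\Big)^k(1-h)^j\ge(c\rho^3)^ke^{-O(1/\rho)}=e^{-o(B)}.$$

By (2.5), $s_1=j+k$ satisfies (2.10).

The second piece uses only small steps. If $rI/\hat I\ge cT$, let $s_2=\lfloor rI/\hat I\rfloor$. All $s_2$ steps are small with probability $e^{-o(B)}$, so Lemma 2.4(iii) for $\hat\eta$ gives $\mathbb P(W_{s_2}\ge0)\ge e^{-Ir-o(B)}$. If $rI/\hat I=o(T)$, the same bound holds with $s_2=0$. Finally, by (2.9) and (2.10),

$$s_1+s_2\ge t_0-r(1-I/\hat I)-o(T)\ge t_0-\Delta/\varepsilon-o(T).$$

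So $s=s_1+s_2$ satisfies (2.8). $\square$

**3. Proofs of Theorems 1.1 and 1.4.** Delete the isolated vertices and label the others so that $d_1\ge d_2\ge\cdots$. Set

$$K:=\lceil\varepsilon T\rceil,\qquad\alpha:=\frac{8s_0}m,\qquad\kappa:=\frac{B^3\varepsilon T}m,\qquad\zeta:=e^{-B/10},\qquad u:=\zeta^4T.$$

By Lemma 2.2,

$$\alpha\varepsilon T,\quad\alpha\Delta,\quad\alpha R/\varepsilon,\quad\kappa s_0,\quad\kappa\Delta/\varepsilon\quad\text{are all }O(B^6e^{-B}).\tag{3.1}$$

We use the following result from [9]: if $m\to\infty$, $\nu=O(1)$ and $\Delta=o(\sqrt m)$, then

$$\mathbb P(G^*\text{ is simple})=e^{-\nu/2-\nu^2/4}+o(1).\tag{3.2}$$

Its hypotheses hold by Lemma 2.2. In particular, events that hold whp for $G^*$ also hold whp for $G$.

3.1. *Comparison walks.* Let $q=1-p$, and note that $\mathbb P(\eta\ge1)\le\min(p,q)$. We define four new laws.

- The step $\eta^+$ has $\mathbb P(\eta^+\ge0)=q+\alpha\min(p,q)$ and $\mathbb P(\eta^+\ge k)=(1+\alpha)\mathbb P(\eta\ge k)$ for $k\ge1$.
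- The step $\eta'$ is obtained from $\eta^+$ by changing a value $k\ge0$ to $-1$ with probability $6\alpha(k+p)$.
- The step $\eta^\circ$ is $\eta'$ with its top mass $\kappa$ removed: $(1-\kappa)\mathbb P(\eta^\circ\ge k)=(\mathbb P(\eta'\ge k)-\kappa)_+$.
- The variable $\eta^-$ equals $-\infty$ with probability $\kappa$, and otherwise has the law of $\eta^\circ$.

The same superscripts mark the corresponding walks, drifts and times. We claim that

$$\mathbb P(\eta'\ge k)\le\begin{cases}q-\alpha p,&\text{if }k=0\text{ and }p\le1/2,\\ \mathbb P(\eta\ge k)-\alpha\,\mathbb E[\eta+2;\eta\ge k],&\text{in all other cases with }k\ge0.\end{cases}\tag{3.3}$$

For $k\ge1$, use $(1+\alpha)(1-6\alpha l)\le1-\alpha(l+2)$ for $l\ge1$. For $k=0$, both cases follow from

$$\mathbb P(\eta'\ge0)\le q+\alpha\min(p,q)-6\alpha\,\mathbb E[\eta+p;\eta\ge0].$$

In particular, $\eta^-\le\eta^\circ\le\eta'\le\eta\le\eta^+$ in the stochastic order. The means of $\eta^+,\eta',\eta^\circ$ are $-\varepsilon+O(\alpha R+\kappa\Delta)=-\varepsilon(1+O(\zeta))$, and their second moments are $O(R)$.

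For $0\le\theta\le\vartheta$, the inequality $\varphi(\theta)\le1$ gives $\mathbb E[e^{\theta\eta}-1;\eta\ge1]\le p\theta$. Hence $\mathbb Ee^{\theta\eta^+}\le\varphi(\theta)+2\alpha p\theta$. Also $\varphi\ge e^{-I}=e^{-o(B)}$. So (2.2), (2.4) and (3.1) show that, for fixed $z\in(0,1]$,

$$\mathbb P(W_s^+\ge-x\text{ for some }s\ge t)\le\exp\Big(B\Big[\frac{zx}{\varepsilon T}-(1-e^{-z}-o(1))\frac tT\Big]\Big).\tag{3.4}$$

The same bound holds for the smaller walks.

Write $\tau^\pm=\tau_2^\pm$ and $g^\pm(t)=\frac m{2T^2}\mathbb E[\tau^\pm;\tau^\pm\ge t]$, so that $g^-\le g\le g^+$. For fixed $\delta>0$, call $t$ *admissible* if $t\ge\delta T$ and $t\ge(1+\delta)\Delta/\varepsilon$.

LEMMA 3.1. *Uniformly for admissible $t$,*

$$g^+(t)\le(1+O(\zeta))\,g^-(t-u)+O(e^{-cB}).$$

PROOF. Let $x=\lfloor\zeta^6\varepsilon T\rfloor$. By (3.4), each of $\ell^+_{2+x},\ell'_{2+x},\ell^\circ_{2+x}$ exceeds $s_0$ with negligible probability.

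*From $W^+$ to $W'$.* The variables $(\eta_j^+/\varepsilon T)^2$, $j\le s_0$, lie in $[0,1]$, and their sum has mean $o(B)$. By Chernoff's bound, the sum exceeds $B^2$ with negligible probability. Condition on a path of $W^+$ for which it does not. The nonnegative integer $\sum_{j\le s_0}(\eta_j^+-\eta_j')$ then has conditional mean at most

$$6\alpha\sum_{j\le s_0}\big(4(\eta_j^+)^2+p\big)=O(\alpha B^2\varepsilon^2T^2)=O(\zeta^9\varepsilon T).$$

So it exceeds $x$ with conditional probability $O(\zeta^3)$. Up to a negligible error, this gives

$$\mathbb P(\ell_2^+\ge t)\le(1+O(\zeta))\,\mathbb P(\ell'_{2+x}\ge t).$$

*From $W'$ to $W^\circ$.* Each step of $W'$ is *exceptional* with probability $\kappa$, and otherwise has the law of $\eta^\circ$. Suppose that a given step is exceptional and $\ell'_{2+x}\ge t$. That step is at most $\Delta-2$, so the walk formed by the other steps is at least $-x-\Delta$ at some time $s\ge t-1$. Choose $z$ so small that $z/(1+\delta)<1-e^{-z}$. By (3.4) and admissibility, the latter event has probability at most $e^{-cB}$. Up to a negligible error,

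$$\mathbb P(\ell'_{2+x}\ge t)\le\mathbb P(\ell^\circ_{2+x}\ge t)+\kappa s_0e^{-cB}.$$

*Returning to level $-2$.* Apply Lemma 2.3 to $\eta^\circ$ with $y=B^2$. Since $xB^2/(\varepsilon^\circ u)=O(\zeta)$, we have, up to a negligible error,

$$\mathbb P(\ell^\circ_{2+x}\ge t)\le(1+O(\zeta))\,\mathbb P(\ell_2^\circ\ge t-u).$$

Combine the three inequalities, multiply by $m/(\varepsilon^+T^2)$, and use (2.3) and (3.1). This proves the lemma with $\tau_2^\circ$ in place of $\tau^-$. To finish, note that $\mathbb P(\tau^-=s)\ge(1-\kappa)^s\mathbb P(\tau_2^\circ=s)$, that $\kappa s_0=O(\zeta)$, and that the terms with $s>s_0$ are negligible. $\square$

3.2. *The exploration.* We explore $G^*$ in *rounds*, one for each component. The first move of a round picks a uniformly random half-edge at an undiscovered vertex, discovers that vertex, and makes all its half-edges active. Each later move takes an active half-edge, chosen by a fixed rule, and reveals its partner. The two half-edges are then retired. If the partner lies at a new vertex, that vertex is discovered and its other half-edges become active.

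Give a move the increment $\xi=d-2$ if it discovers a vertex of degree $d$, and $\xi=-2$ otherwise. After each move, the number of active half-edges is $2$ plus the sum of the increments in the round. The round ends when this number is zero. For a component $\mathcal C$ with $e(\mathcal C)$ edges, this takes $e(\mathcal C)+1$ moves. The number of components is at least $\frac12\sum_i(2-d_i)\ge\frac12\sum_id_i(2-d_i)=\varepsilon m/2\ge K$.

Let $U$ be the current set of discovered vertices. Call the state *good* if

(a) $|U\cap\{1,\dots,i\}|\le B^2+\alpha(d_1+\dots+d_i)$ for all $i$;

(b) $U$ contains at most $\alpha pm$ of the $pm$ vertices of degree $1$;

(c) at most $B^2\varepsilon T$ half-edges are active.

Consider one of the first $s_0$ moves, made from a good state. It chooses uniformly among $m'$ half-edges, where $m/(1+\alpha)\le m'\le m$. Conditionally on the past, therefore, $\mathbb P(\xi\ge k)\le(1+\alpha)\mathbb P(\eta\ge k)$ for $k\ge0$. Also $\mathbb P(\xi\ge0)\le q+\alpha p$, by (b).

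In the other direction, summation by parts in (a) gives $\sum_{i\in U,\,i\le j}d_i\le B^2\Delta+\alpha\sum_{i\le j}d_i^2$. Hence

$$\mathbb P(\xi\ge k)\ge\mathbb P(\eta\ge k)-\alpha\,\mathbb E[\eta+2;\eta\ge k]-\kappa,\qquad k\ge0.$$

By (c), also $\mathbb P(\xi\ge0)\ge q-\alpha p-\kappa$ and $\mathbb P(\xi\ge-1)\ge1-\kappa$. With (3.3), these bounds show that the conditional law of $\xi$ lies stochastically between $\eta^-$ and $\eta^+$.

Give each round its own infinite sequence of independent uniform variables. Use the $j$th variable to generate, by quantile transforms, both the $j$th increment of the round and the $j$th steps of walks $W^-,W,W^+$. The half-edge itself is chosen uniformly among those giving the required increment. The triples of walks are then i.i.d. across rounds. Call a round *clean* if none of its first $\tau^+$ steps has $\eta^-=-\infty$.

Let $\mathcal G$ be the event that the first $K$ rounds use at most $s_0$ moves in total, all made from good states. On $\mathcal G$, each of these rounds satisfies

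$$\tau^-\le e(\mathcal C)+1\le\tau^+,\qquad\text{and $\mathcal C$ is a tree if the round is clean.}\tag{3.5}$$

LEMMA 3.2. *The probability $\mathbb P(\mathcal G^c)$ is negligible.*

PROOF. The vertices are discovered in size-biased order. As in [1], represent this order by independent exponential clocks with rates $d_i$. Let $U^*$ be the set of clocks that ring by time $\alpha/2$. Vertices belong to $U^*$ independently, with probabilities in $[\alpha d_i/4,\alpha d_i/2]$. Thus $\mathbb E|U^*|\ge2s_0$, and $|U^*|>s_0$ except with probability $e^{-cs_0}$.

The process $\exp\big(|U^*\cap\{1,\dots,i\}|-\alpha\sum_{l\le i}d_l\big)$ is a supermartingale in $i$. So $U^*$ satisfies (a), even with $B^2-1$ in place of $B^2$, except with probability $e^{1-B^2}$. It satisfies (b) except with probability $e^{-c\alpha pm}\le e^{-cB\varepsilon T}$. All these probabilities are negligible. Outside these events, (a) and (b) hold throughout the first $s_0$ moves.

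Now concatenate the walks $W^+$ of successive rounds, each stopped at its $\tau^+$. This gives a single copy of $W^+$. By (3.4), except with negligible probability, it stays below $B\varepsilon T$ and reaches $-2K$ by time $s_0$. Induction over the moves then shows that at most $2K+B\varepsilon T$ half-edges are ever active, so (c) holds, and that the first $K$ rounds end within $s_0$ moves. $\square$

LEMMA 3.3. *We have $|\mathcal C_1|\ge\Delta/\varepsilon-o_p(T)$.*

PROOF. The coupling and the last proof also apply to a single round that starts with vertex $1$ discovered and its $\Delta\le2K$ half-edges active. Whp no step $-\infty$ occurs by time $2T$, and $W^-$ agrees until then with a copy of $W^\circ$. By Kolmogorov's inequality,

$$\max_{s\le2T}|W_s^\circ+\varepsilon^\circ s|=O_p(\sqrt{RT})=o_p(\varepsilon T).$$

So the round discovers at least $\Delta/\varepsilon-o_p(T)$ vertices. $\square$

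3.3. *Counting large components.* Let $t\ge\delta T$, and let $Z$ be the number of components with at least $t$ vertices. For a single round define

$$w^+:=\frac m2\cdot\frac{\mathbf 1[\tau^+\ge t]}{\max(\tau^-,t)-1},\qquad w^-:=\frac m2\cdot\frac{\mathbf 1[\tau^-\ge t,\text{ clean}]}{\tau^+-1}.$$

By the hitting time theorem, $\lambda(t)=\frac m2\mathbb E[(\tau_2-1)^{-1};\tau_2\ge t]$. Hence

$$\mathbb Ew^-\le\lambda(t)\le\mathbb Ew^+\le Cg^+(t).\tag{3.6}$$

Let $\mathcal T$ be the event that the configuration satisfies $\mathbb P(\mathcal G^c\mid G^*)\le\mathbb P(\mathcal G^c)^{1/2}$. By Markov's inequality, $\mathbb P(\mathcal T^c)$ is negligible. To treat both models together, let $\chi=1$ when studying $G^*$, and $\chi=\mathbf 1[G^*\text{ is simple}]$ when studying $G$. We write $(Z)_r$ for the falling factorial.

LEMMA 3.4. *For fixed $r\ge1$, uniformly in $t\ge\delta T$,*

$$(1-o(1))(\mathbb Ew^-)^r-o(1)\le\mathbb E[(Z)_r\mid\chi=1,\mathcal T]\le(1+o(1))(\mathbb Ew^+)^r+o(1).$$

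PROOF. Given $G^*$, the components are found in size-biased order with weights $\pi(\mathcal C)=2e(\mathcal C)/m$. This order can be generated by drawing independent uniform half-edges and discarding repeated components. A component with at least $s_0$ edges would be found in the first $K$ rounds with probability at least $e^{-B}$, and $\mathcal G$ would then fail. So on $\mathcal T$ there is no such component.

Let

$$Y:=K^{-r}\sum\prod_{l=1}^r\pi(\mathcal C^{(l)})^{-1},$$

where the sum is over ordered $r$-tuples of distinct components that are counted by $Z$ and found in the first $K$ rounds.

Fix a configuration in $\mathcal T$ and a tuple of distinct components counted by $Z$, with weights $\pi_1,\dots,\pi_r$. The probability that all of them are found in the first $K$ rounds is at least

$$(K)_r\prod_l\pi_l\,\Big(1-\sum_l\pi_l\Big)^{K-r}=(1-o(1))K^r\prod_l\pi_l .$$

The probability that all are found and $\mathcal G$ holds is at most $(1-2s_0/m)^{-r}K^r\prod_l\pi_l$. Since $K\pi_l\ge e^{-B}$, the conditional probability of $\mathcal G^c$ is $o(K^r\prod_l\pi_l)$. Therefore $\mathbb E[Y\mathbf 1_{\mathcal G}\mid G^*]=(1+o(1))(Z)_r$ uniformly on $\mathcal T$.

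On $\mathcal G$, at most $s_0/t=O(B)$ components counted by $Z$ are found, so $Y\le e^{O(B)}$. Thus $\mathcal T^c$ contributes negligibly, and

$$\mathbb E[Y\chi;\mathcal G]=(1+o(1))\,\mathbb E[(Z)_r\chi;\mathcal T]+o(1).\tag{3.7}$$

Given the first $K$ rounds and their auxiliary walks, the rest of $G^*$ is again a configuration model. On $\mathcal G$ it has lost at most $2s_0=o(m)$ half-edges, and $\sum d_i^2$ has dropped by at most $2s_0\Delta=o(m)$. Let $\chi'$ be the analogue of $\chi$ for this remainder. By (3.2), its conditional mean is $(1+o(1))\mathbb E\chi$, uniformly on $\mathcal G$. Also $\chi\le\chi'$, with equality on $\mathcal G$ if all $K$ rounds are clean.

Let $Y^\pm=K^{-r}\sum\prod_lw^\pm_{k_l}$, summed over distinct rounds $k_1,\dots,k_r\le K$. By (3.5), $Y^-\le Y\le Y^+$ on $\mathcal G$. Hence

$$(1-o(1))\,\mathbb E[Y^-;\mathcal G,\text{ all clean}]\le\frac{\mathbb E[Y\chi;\mathcal G]}{\mathbb E\chi}\le(1+o(1))(\mathbb Ew^+)^r.$$

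A round fails to be clean with probability at most $\kappa\,\mathbb E\tau^+=o(1/K)$. By independence, $\mathbb E[Y^-;\text{all clean}]=(1-o(1))(\mathbb Ew^-)^r$.

Finally, $Y^-\le e^{rB}X^r$, where $X$ is the number of the first $K$ rounds with $\tau^-\ge t$. This variable is binomial with mean at most $2K/(\varepsilon t)=O(1)$. By the Cauchy–Schwarz inequality, $\mathbb E[Y^-;\mathcal G^c]$ is negligible. With (3.7), this proves the lemma. $\square$

PROPOSITION 3.5. *Uniformly for admissible $t$,*

$$e^{-\lambda(t-\zeta T)}-o(1)\le\mathbb P(|\mathcal C_1|<t)\le e^{-\lambda(t+\zeta T)}+o(1).$$

PROOF. Call $t$ *regular* if $g(t-u)\le(1+\zeta)g(t+u)+e^{-B}$. Every interval of length $\zeta T$ contains a regular point. Otherwise, points spaced $2u$ apart would give a value of $g$ of at least $e^{-B}(1+\zeta)^{\zeta^{-3}/3}>e^B$, contrary to (2.6). By monotonicity, and after halving $\delta$, it suffices to show that $\mathbb P(Z=0\mid\chi=1)=e^{-\lambda(t)}+o(1)$ for regular admissible $t$.

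Apply Lemma 3.1 at $t$, then regularity, then Lemma 3.1 at $t+u$. Since $g^-\le g\le g^+$, this gives $g^+(t)\le(1+O(\zeta))g^-(t)+o(1)$. By (2.7), $g(t)=O(B^2\lambda(t))+o(1)$. Hence

$$g^+(t)-g^-(t)=o(1+\lambda(t)).$$

Considering the cases $\tau^-\ge t$ and $\tau^-<t$ separately, we find

$$w^+-w^-\le\frac{m\big(\tau^+\mathbf 1[\tau^+\ge t]-\tau^-\mathbf 1[\tau^-\ge t]\big)}{2(t-1)^2}+\frac{m\,\mathbf 1[\tau^-\ge t,\text{ not clean}]}{2(t-1)}.$$

The last event requires a step $-\infty$ at a time in $[t,\tau^+]$, so its probability is at most $\kappa\,\mathbb E[\tau^+;\tau^+\ge t]$. Therefore

$$\mathbb E(w^+-w^-)\le C\big(g^+(t)-g^-(t)\big)+C\kappa Tg^+(t)=o(1+\lambda(t)).$$

By (3.6) and Lemma 3.4, the conditional factorial moments of $Z$ are $\lambda(t)^r+o((1+\lambda(t))^r)$. Along a subsequence where $\lambda(t)$ has a finite limit, $Z$ is therefore asymptotically Poisson with that mean. Along one where $\lambda(t)\to\infty$, the cases $r=1,2$ and Chebyshev's inequality give $Z>0$ whp. $\square$

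PROOF OF THEOREMS 1.1 AND 1.4. Let $M=\max(\Delta/\varepsilon,L)$. By Lemma 2.2 and Proposition 2.5, we may assume that $\Delta/(\varepsilon T)\to\beta\in[0,1]$ and that $M/T$ converges in distribution to some $M_\infty\in[\max(\beta,1-\beta),1]$.

At every continuity point $y>\beta$, Proposition 3.5 gives $\mathbb P(|\mathcal C_1|<yT)\to\mathbb P(M_\infty<y)$. For $y<\beta$, the same holds by Lemma 3.3. So $|\mathcal C_1|/T$ also converges in distribution to $M_\infty$, which proves Theorem 1.1. Since $M_\infty\ge1/2$, the quantile coupling of $|\mathcal C_1|$ and $M$ has $|\mathcal C_1|/M\to1$ in probability. This proves Theorem 1.4. $\square$

PROOF OF COROLLARY 1.3. For bounded $y\ge0$ and $\theta=y\varepsilon/R$ we have $\theta\Delta\to0$. Thus $\varphi(\theta)=1-(y-y^2/2+o(1))\varepsilon^2/R$. By convexity, $I\sim\varepsilon^2/(2R)\to0$. Hence $T\sim2R\varepsilon^{-2}\log\Lambda\to\infty$ and $\Delta=o(\varepsilon T)$, and Theorem 1.1 applies. $\square$

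**4. Proof of Theorem 1.5.** Here $m\asymp n$, $\varepsilon\asymp1$, $N\ge c$ and $\Delta=O(n^{1/(\gamma-1)})$. Thus (1.1) holds, and $T\ge\Delta-2\to\infty$. Moreover, $\mathbb P(\eta>y)=O(y^{2-\gamma})$ for $y\ge1$. We first derive two estimates from this tail bound. Both hold equally for $\eta^+$, with $\varepsilon^+$ in place of $\varepsilon$.

Fix $0<a<\min(1,\gamma-3)$, so that $\mathbb E|\eta|^{1+a}=O(1)$. For fixed $\beta\in(0,1]$, let $\bar\eta=\eta\mathbf 1[\eta\le\beta\Delta]$ and $\theta=a\log\Delta/(2\beta\Delta)$. Then

$$\mathbb E\omega(\theta\bar\eta)\le\theta^2\Delta^{a/2}\mathbb E\bar\eta^2=O(\theta^2\Delta^{1-a/2})=o(\theta),$$

and so

$$\log\mathbb Ee^{\theta\bar\eta}\le-(\varepsilon-o(1))\frac{a\log\Delta}{2\beta\Delta}.\tag{4.1}$$

Taking $\beta=1$ gives $I\ge c\log\Delta/\Delta$. Since $B=O(\log n)=O(\log\Delta)$, it follows that $T\asymp\Delta$. Theorem 1.1 now gives the error bound $O_p(\Delta)$.

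The second estimate is that, for fixed $C_0$ and all large fixed $A$,

$$\mathbb P\Big(\max_{s\le C_0\Delta}|W_s+\varepsilon s|\ge Ax_n\Big)\le\frac C{AN},\tag{4.2}$$

with $C$ independent of $A$. We use the Fuk–Nagaev inequality [12]: for i.i.d. centered $X_i$,

$$\mathbb P(|X_1+\dots+X_j|\ge y)\le C_\gamma\frac{j\,\mathbb E|X_1|^\gamma}{y^\gamma}+2\exp\Big(-\frac{c_\gamma y^2}{j\,\mathbb EX_1^2}\Big).$$

By Etemadi's inequality, this also holds for the maximum of the partial sums, with other constants.

Put $y=Ax_n$, and replace the steps exceeding $y$ by $0$. Since $x_n^{\gamma-2}\ge N\Delta$, we have $\Delta y^{2-\gamma}\le1/(AN)$. So the replacement changes the walk up to time $C_0\Delta$ with probability $O(1/(AN))$, and shifts its mean by $O(\Delta y^{3-\gamma})\le y/2$. Since $\mathbb E[|\eta|^\gamma;\eta\le y]=O(y^2)$, the first Fuk–Nagaev term is also $O(1/(AN))$.

For the second term, $\Delta\,\mathbb E[\eta^2;\eta\le y]$ is $O(v_n)$ if $\gamma\ge4$ and $O(\Delta y^{4-\gamma})$ if $\gamma<4$. In either case the term is $O((2+N)^{-cA})$. This proves (4.2).

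*Upper bound.* Let $t=(\Delta+Ax_n+1)/\varepsilon^+$. Since $\varepsilon-\varepsilon^+=O(\alpha)$ and $\alpha\Delta\to0$, we have $t=\Delta/\varepsilon+O(Ax_n)$.

By (2.4) and (4.1) with $\beta=1$, we can choose $C_0\ge1/\varepsilon$ such that $\mathbb P(\ell_2^+>C_0\Delta)\le n^{-2}$. In the same way, for small $\beta$, there is probability at most $n^{-2}$ that $\ell_2^+\ge\Delta$ while no step up to time $\ell_2^+$ exceeds $\beta\Delta$. Neither choice depends on $A$.

Outside these events, $\ell_2^+\ge t$ implies that some step $j\le\ell_2^+\le C_0\Delta$ exceeds $\beta\Delta$. That step contributes at most $\Delta-1$ to the centered walk $W_s^++\varepsilon^+s$. At time $\ell_2^+$, the other steps must therefore contribute at least $Ax_n$. Summing over $j$, and using independence and (4.2), we get

$$\mathbb P(\ell_2^+\ge t)\le2n^{-2}+\frac{C\Delta^{3-\gamma}}{AN}=2n^{-2}+\frac{C\Delta^2}{An}.$$

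By (2.3), $g^+(t)\le C/A+o(1)$. Lemma 3.4 with $r=1$ and (3.6) then give $\mathbb P(|\mathcal C_1|\ge t)\le C/A+o(1)$.

*Lower bound.* Explore from vertex $1$, proposing partners as independent uniform half-edges. Until a proposal falls on a discovered vertex, the exploration follows $W$. Vertex $1$ and the vertices of the first $j$ proposals carry at most $\Delta+2j+W_j$ half-edges, and this has mean at most $\Delta+2j$. So such a collision occurs within $C_0\Delta$ proposals with probability $O(\Delta^2/n)=o(1)$. Whp, therefore, $|\mathcal C_1|\ge\min(\tau_\Delta,C_0\Delta)$. By (4.2), this is at least $\Delta/\varepsilon-O_p(x_n)$. $\square$

**5. An example.** Suppose that $m\asymp n$ and $\limsup\nu<1$. Let $H=n^{a+o(1)}$ vertices have degree $\Delta=n^{b+o(1)}$, where $a,b>0$ and $a+2b<1$, and let all other degrees be bounded. With $h=H\Delta/m$,

$$\varphi(\theta)=1-\varepsilon\theta+O(\theta^2)+h\,\omega(\theta(\Delta-2)),\qquad0\le\theta\le1.$$

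Minimizing gives $I\sim\varepsilon(1-a-2b)(\log n)/\Delta$. Thus

$$T\sim\rho\,\frac\Delta\varepsilon,\qquad\rho:=\frac{1-2b}{1-a-2b}.$$

Split the sum defining $\lambda$ according to the number $k$ of steps equal to $\Delta-2$. Only bounded $k$ matter, since $W_s=-2$ forces $s\ge k(\Delta-2)$ and $\lambda(2T)\to0$. The $k$th part is

$$\lambda_k=\sum_s\frac m{s(s-1)}\binom skh^k(1-h)^{s-k}\,\mathbb P\big(\hat W_{s-k}=-2-k(\Delta-2)\big),$$

where $\hat W$ has bounded steps with mean $-\varepsilon+o(1)$. By Hoeffding's inequality, the terms with $|s-k\Delta/\varepsilon|>\delta\Delta$ have a negligible sum. The expected number of visits of $\hat W$ to any negative level is $(1+o(1))/\varepsilon$. Hence, for $k\ge1$,

$$\lambda_k\sim\frac{k^{k-2}}{k!}\,H\Big(\frac{H\Delta^2}{\varepsilon m}\Big)^{k-1}=n^{(1-a-2b)(\rho-k)+o(1)}.$$

If $\rho$ is not an integer, Theorem 1.4 gives

$$|\mathcal C_1|=(\lfloor\rho\rfloor+o_p(1))\frac\Delta{1-\nu}.$$

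Taking $\rho$ just below $2$ shows that the constant $\frac12$ in Theorem 1.1 is best possible. The upper constant $1$ is attained in Corollary 1.3.

If instead $H^2\Delta^2/(2\varepsilon m)\to\mu\in(0,\infty)$, then $\lambda_2\to\mu$ and $\lambda_k\to0$ for $k\ge3$. So $(1-\nu)|\mathcal C_1|/\Delta$ converges in distribution to a variable that equals $1$ with probability $e^{-\mu}$ and $2$ otherwise. The largest component is then not concentrated, and by a diagonal argument this can also happen with $\nu\to1$ slowly. The choice $\Delta\asymp n^{1/(2\gamma-4)}$, $H\asymp n\Delta^{1-\gamma}$ gives such a sequence satisfying (1.2). Thus Janson's formula can fail at the threshold stated after Theorem 1.5.
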